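# Beyond sliding blocks: an efficient block maxima method for piecewise stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stationary and piecewise stationary time series, estimators based on sliding block maxima are known to have a smaller asymptotic variance than those based on disjoint blocks. It is shown that sliding blocks are themselves inefficient. A new estimator is obtained by cutting each block into cells, recombining cells from different blocks, and removing the resulting bias with a control variate. Its asymptotic bias is that of the disjoint blocks estimator, whatever the extremal index. With as few as two cells, its asymptotic covariance is strictly smaller than that of sliding blocks. With a growing number of cells, it attains a lower bound derived from a convolution theorem. The results cover the empirical process of block maxima and the probability weighted moment estimator. They require weaker mixing conditions than the known results for sliding blocks, and they allow for non-stationarity within seasons.

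## 1. Introduction

Many questions about floods, heat waves or storms concern the distribution of the largest value in a year or a season. The block maxima method addresses them by fitting a generalized extreme value (GEV) distribution to observed maxima, for instance by probability weighted moments (PWM) [11]. Its modern theory lets the block size grow with the sample size, so that both the bias and the variance can be studied [10].

Within this framework, overlapping blocks have been found to reduce the variance [15, 3, 19]. Bücher and Zanger [7] proved this for the empirical process of block maxima and for the PWM estimator (their Theorems 2.6 and 3.5). They allow the data to be either stationary or composed of independent stationary seasons. In the second case, the bias may differ from that of disjoint blocks. Bücher and Staud extended the comparison to U-statistics [4], related it to a maximal correlation [5], and introduced circular block maxima, which have the same asymptotic variance as sliding ones [6].

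Further reductions have so far come at a price. The all block maxima method of Segers [17] and Oorschot and Zhou [13] improves on sliding blocks. However, its normal limit is established for independent heavy-tailed data, and it targets the wrong block maximum distribution when extremes cluster. The use of the two largest values per block [2] or of several block sizes [19] is valid for time series, but changes the bias. To our knowledge, it has been open whether sliding blocks can be improved for time series at no cost in bias, and what the smallest possible variance is. The use of a larger family of blocks and the treatment of non-stationarity within seasons are both proposed for future work in [7, Section 6].

The contribution of this paper is an answer to these questions. We construct a *recombined blocks* estimator, based on $K$ cells per block, with the following properties.

1. Under the assumptions of [7], and under weaker ones, it has the asymptotic bias of the disjoint blocks estimator in both sampling schemes. For every $K\ge2$, its asymptotic covariance is strictly smaller than that of sliding blocks in the Loewner order (Theorems 2.6 and 3.3).
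2. For $K\to\infty$, stationarity within seasons is not needed. The limit process is then the one found in [13] for independent data.
3. This limit cannot be improved by any estimator that retains the bias of the disjoint blocks estimator locally uniformly, in the sense of Theorem 4.1.

Several ingredients are borrowed. Estimating an annual maximum distribution from maxima over parts of the year is an old idea in hydrology; see Buishand and Demaré [8] for a parametric analysis. Rearranging observations to create new blocks underlies [17, 13, 12], and control variates are a standard Monte Carlo device. What is new is a combination that cancels the bias under serial dependence, together with its limit theory and its optimality.

Section 2 introduces the estimator and treats the associated empirical process. Section 3 concerns PWM estimation, Section 4 contains the lower bound, and Section 5 concludes. The proofs are in Sections 6 and 7. Limits are for $n\to\infty$ unless stated otherwise, and $\rightsquigarrow$ denotes weak convergence as in [18]. For symmetric matrices, $A\le_L B$ and $A<_LB$ mean that $B-A$ is positive semidefinite and positive definite, respectively. Results from [7] are numbered as in its arXiv version.

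## 2. Recombined blocks and some general theoretical results

Write $G(x)=G_\gamma(x)=\exp\{-(1+\gamma x)^{-1/\gamma}\}$ for the standard GEV distribution function (c.d.f.), with support $S_\gamma=\{x:1+\gamma x>0\}$. We observe $X_{1,n},\dots,X_{n,n}$. The block size is $r=r_n$, and the number of complete blocks is $m=\lfloor n/r\rfloor$. The setting of [7] is as follows, except that we do not exclude ties.

**Condition 2.1 (Stationary and piecewise stationary sampling).** The series $(X_t)_{t\in\mathbb Z}$ is strictly stationary with a continuous marginal c.d.f. There are $a_t>0$ and $b_t\in\mathbb R$ such that, for all $c>0$ and as $t\to\infty$,

$$
\frac{a_{\lfloor ct\rfloor}}{a_t}\to c^\gamma,\qquad \frac{b_{\lfloor ct\rfloor}-b_t}{a_t}\to\frac{c^\gamma-1}{\gamma},\qquad \frac{\max(X_1,\dots,X_t)-b_t}{a_t}\rightsquigarrow G. \tag{2.1}
$$

Moreover, one of the following holds.

- **(S1)** The observations are $X_1,\dots,X_n$.
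- **(S2)** The observations are the first $n$ terms of a concatenation of independent copies of $(X_1,\dots,X_r)$, called seasons.

For $\sigma$-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$. Let $\alpha(\ell)$ be the usual strong mixing coefficient of $(X_t)$, and put

$$
\alpha_n(\ell)=\max_t\ \alpha\big(\sigma(X_{i,n}:i\le t),\ \sigma(X_{i,n}:i>t+\ell)\big).
$$

Then $\alpha_n(\ell)\le\alpha(\ell)$ under both schemes. Under (S2), this follows by conditioning on all seasons other than the one containing $t$.

### 2.1. The recombined blocks estimator

Choose positive integers $K=K_n$ and $\ell=\ell_n$ such that $s=\lfloor r/K\rfloor-\ell\ge1$. For $i\le m$ and $j\le K$, the $j$th *cell* of the $i$th block is the index set

$$
(i-1)r+\lfloor (j-1)r/K\rfloor+\{1,\dots,s\}.
$$

Each cell is followed by a *gap* of $\ell$ or $\ell+1$ indices, and cells and gaps together make up the block.

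Let $M_i$ be the maximum over the whole $i$th block, let $M_{i,j}$ be the maximum over its $j$th cell, and let $M_i^\circ=\max_jM_{i,j}$. Denote the empirical c.d.f.s of $(M_i)_{i\le m}$, $(M_{i,j})_{i\le m}$ and $(M_i^\circ)_{i\le m}$ by $\hat F^{(\mathrm{db})}$, $\hat F_j$ and $\hat F^\circ$. The target is the c.d.f. $F_r$ of $M_1$, and the recombined blocks estimator is

$$
\hat F^{(\mathrm{rb})}=\hat F^{(\mathrm{db})}-\hat F^\circ+\prod_{j=1}^K\hat F_j. \tag{2.2}
$$

The product is the empirical c.d.f. of the maxima of $m^K$ artificial blocks, each cell being taken from an arbitrary block. By itself it is biased, because it ignores the gaps. Closing the gaps would not help, since clusters of extremes would then be cut in two. However, $\hat F^\circ$ has almost the same expectation as the product, and almost the same fluctuations as $\hat F^{(\mathrm{db})}$. Thus (2.2) takes its mean from the disjoint blocks and its variance from the product.

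### 2.2. The empirical process of rescaled recombined blocks

Let $Z_i,Z_{i,j},Z_i^\circ$ be the above maxima after the transformation $x\mapsto(x-b_r)/a_r$. Denote their c.d.f.s by $H,H_j,H^\circ$, and put $\Pi=\prod_jH_j$; the dependence on $n$ is suppressed. The empirical versions are $\hat H^{(\mathrm{db})},\hat H_j,\hat H^\circ$ and $\hat\Pi=\prod_j\hat H_j$, and we put $\hat H^{(\mathrm{rb})}=\hat H^{(\mathrm{db})}-\hat H^\circ+\hat\Pi$.

We work with general triangular arrays, for which $a_r$ and $b_r$ may also depend on $n$.

**Condition 2.2 (Observation scheme).**

(i) The $m$ blocks are identically distributed, each observation has a continuous c.d.f., and $H\to G$ pointwise.

(ii) Whenever $G(x)>0$, we have $H^\circ(x)-H(x)\to0$ and $\max_{j\le K}|H_j(x)-G(x)^{1/K}|\to0$.

**Condition 2.3 (Block sizes and mixing).** We have $m\to\infty$, $K\ell=o(r)$, $mK\alpha_n(\ell)\to0$ and $K\to\kappa\in\mathbb N\cup\{\infty\}$.

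**Lemma 2.4.** *Conditions 2.1 and 2.3 imply Condition 2.2.*

For $\kappa=\infty$, Condition 2.2(ii) says only that the gaps and each single cell are negligible. By a union bound, it holds as soon as $r\max_{t\le r}\mathbb P(X_{t,n}>a_rx+b_r)=O(1)$ whenever $G(x)>0$. The intensity of extremes and their clustering may therefore vary through the season.

**Remark 2.5 (Choice of $K$ and $\ell$).** Condition 2.5 in [7] requires a sequence $\ell=o(r)$ with $m\alpha(\ell)\to0$. With this $\ell$, Condition 2.3 holds for every fixed $K$, and also for

$$
K=\big\lfloor\min\{r/\ell,\ 1/(m\alpha(\ell))\}^{1/2}\big\rfloor\to\infty .
$$

The three other mixing requirements in [7] are not needed. These are $(r/\ell)\alpha(\ell)\to0$, the $\beta$-mixing condition $\sqrt m\beta(r)\to0$, and $m^{1+\omega}\alpha(r)\to0$ for some $\omega>0$.

If the last of these does hold and $r=\lfloor n^\zeta\rfloor$ with $0<\zeta<1$, then $\alpha(t)=o(t^{-(1+\omega)(1-\zeta)/\zeta})$. In that case $K=\lceil\log r\rceil$ and $\ell=\lceil r/\log^2r\rceil$ are admissible, a choice that requires no knowledge of the mixing rate.

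To describe the limits, define for $t\ge0$ and $\kappa\in\mathbb N$

$$
\Lambda^{(\kappa)}(t)=\kappa(e^{t/\kappa}-1),\quad \Lambda^{(\infty)}(t)=t,\quad \Lambda^{(\mathrm{db})}(t)=e^t-1,\quad \Lambda^{(\mathrm{sb})}(t)=\frac{2(e^t-1-t)}{t}.
$$

For any of these superscripts and a standard Brownian motion $\mathbb B$, let $\mathbb C^{(\bullet)}(u)=u\,\mathbb B(\Lambda^{(\bullet)}(-\log u))$, with $\mathbb C^{(\bullet)}(0)=0$. This is a continuous centered Gaussian process on $[0,1]$ with covariance

$$
uv\,\Lambda^{(\bullet)}(-\log(u\vee v)).
$$

The processes $\mathbb C^{(\mathrm{db})}\circ G$ and $\mathbb C^{(\mathrm{sb})}\circ G$ are the disjoint and sliding blocks limits in [7, Theorem 2.6].

**Theorem 2.6.** *Suppose that Conditions 2.2 and 2.3 hold.*

*(a) We have $\sup_x|\mathbb E\hat F^{(\mathrm{rb})}(x)-F_r(x)|\le3K\alpha_n(\ell)=o(1/m)$.*

*(b) In $\ell^\infty(\mathbb R)$,*

$$
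\mathbb H_n:=\sqrt m\,(\hat H^{(\mathrm{rb})}-H)\rightsquigarrow\mathbb C^{(\kappa)}\circ G .
$$

*(c) Let $V^{(\bullet)}$ be the covariance matrix of $\mathbb C^{(\bullet)}$ at finitely many distinct points of $(0,1)$. For $2\le\kappa<\infty$,*

$$
V^{(\infty)}<_LV^{(\kappa)}<_LV^{(\mathrm{sb})}<_LV^{(\mathrm{db})},\qquad V^{(\kappa)}-V^{(\infty)}\le_L\frac{3}{2\kappa}\big(V^{(\mathrm{sb})}-V^{(\infty)}\big). \tag{2.3}
$$

For $K=1$, the estimator (2.2) equals $\hat F^{(\mathrm{db})}$. The theorem thus contains the disjoint blocks part of [7, Theorem 2.6], now without $\beta$-mixing.

**Remark 2.7 (The role of the centering).** Let $X_t=\max(\varepsilon_t,\varepsilon_{t-1}/2)$ with independent unit Fréchet variables $\varepsilon_t$, so that $F_r(x)=e^{-(r+1/2)/x}$. The all block maxima method targets the $r$th power of the marginal c.d.f., which is $e^{-3r/(2x)}$. Under (S2), a sliding block that meets two seasons has c.d.f. $e^{-(r+1)/x}$. The sliding blocks bias is therefore of order $1/r$, and it dominates the standard deviation when $r=o(n^{1/3})$. By part (a), the estimator (2.2) is exactly unbiased in this model.

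**Remark 2.8 (Monotonicity).** The function $\hat H^{(\mathrm{rb})}$ takes values in $[-1,1]$ and need not be monotone. Its running supremum is a proper c.d.f. and also satisfies (b). Indeed, suppose that $y\le x$ and $\hat H^{(\mathrm{rb})}(y)\ge\hat H^{(\mathrm{rb})}(x)$. Then $H(x)-H(y)\le2\|\mathbb H_n\|_\infty/\sqrt m$. Hence $\sqrt m\{\hat H^{(\mathrm{rb})}(y)-\hat H^{(\mathrm{rb})}(x)\}\le\mathbb H_n(y)-\mathbb H_n(x)$, which is uniformly $o_{\mathbb P}(1)$ by asymptotic equicontinuity.

## 3. PWM estimators based on recombined blocks

For $k\in\{0,1,2\}$ and a bounded function $F$ such that $F-\mathbf 1_{[0,\infty)}$ is integrable, put

$$
\beta_k(F)=\frac1{k+1}\int_{\mathbb R}\{\mathbf 1(x\ge0)-F^{k+1}(x)\}\,dx,\qquad \boldsymbol\beta=(\beta_0,\beta_1,\beta_2)'.
$$

For a continuous c.d.f., this is the usual probability weighted moment $\int xF^k(x)\,dF(x)$. Moreover,

$$
\beta_k\big(F((\cdot-b)/a)\big)=a\beta_k(F)+b/(k+1). \tag{3.1}
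$$

Let $M_{\min}$ and $M_{\max}$ be the smallest and largest of $M_1,\dots,M_m$. We apply $\beta_k$ to $\hat F^{(\mathrm{rb})}$, set to zero below $M_{\min}$. This gives

$$
\hat\beta_k^{(\mathrm{rb})}=\frac1{k+1}\Big\{M_{\max}-\int_{M_{\min}}^{M_{\max}}\hat F^{(\mathrm{rb})}(x)^{k+1}dx\Big\}.
$$

The integrand is a step function with at most $m(K+1)$ jumps.

### 3.1. Asymptotic normality

**Condition 3.1 (Tails).** There are $p>2$ and $C<\infty$ such that $H(-x)+1-H(x)+\Pi(-x)\le Cx^{-p}$ for all $x\ge1$ and all large $n$.

This condition forces $\gamma<1/2$. It follows from the moment assumption in [7], with no need for the link between moments and mixing rates imposed there.

**Lemma 3.2.** *Suppose that Conditions 2.1 and 2.3 hold and that, for some $p>2$,*

$$
\limsup_{t\to\infty}\mathbb E\big|\{\max(X_1,\dots,X_t)-b_t\}/a_t\big|^p<\infty. \tag{3.2}
$$

*Then Condition 3.1 holds.*

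Define $3\times3$ matrices $\boldsymbol\Omega^{(\bullet)}$ by

$$
\Omega^{(\bullet)}_{k,k'}=\int_0^\infty\!\!\int_0^\infty e^{-(k+1)t-(k'+1)t'}\,\Lambda^{(\bullet)}(t\wedge t')\,(tt')^{-\gamma-1}\,dt\,dt'. \tag{3.3}
$$

We verify in Section 6 that $\boldsymbol\Omega^{(\mathrm{db})}$ and $\boldsymbol\Omega^{(\mathrm{sb})}$ are the limiting covariances in [7, Theorem 3.5].

**Theorem 3.3.** *Under Conditions 2.2, 2.3 and 3.1,*

$$
\sqrt m\ \frac{\hat{\boldsymbol\beta}{}^{(\mathrm{rb})}-\boldsymbol\beta(F_r)}{a_r}\rightsquigarrow\mathcal N_3(0,\boldsymbol\Omega^{(\kappa)}).
$$

*If, in addition, $\mathbf B=\lim\sqrt m\{\boldsymbol\beta(H)-\boldsymbol\beta(G)\}$ exists, then*

$$
\sqrt m\ \frac{\hat{\boldsymbol\beta}{}^{(\mathrm{rb})}-\boldsymbol\beta\big(G((\cdot-b_r)/a_r)\big)}{a_r}\rightsquigarrow\mathcal N_3(\mathbf B,\boldsymbol\Omega^{(\kappa)}). \tag{3.4}
$$

*For every $\gamma<1/2$, the inequalities (2.3) hold with $\boldsymbol\Omega$ in place of $V$.*

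The vector $\mathbf B$ is the asymptotic bias of the disjoint blocks estimator in [7, Condition 3.2]. Splitting (3.3) along the diagonal gives

$$
\Omega^{(\infty)}_{k,k'}=\Gamma(1-2\gamma)\int_0^1w^{-\gamma}\Big[\{(k+1)w+k'+1\}^{2\gamma-1}+\{(k'+1)w+k+1\}^{2\gamma-1}\Big]dw .
$$

### 3.2. Application: GEV parameters and return levels

The shape, scale and location $(\gamma,\sigma,\mu)$ of a GEV distribution with $\gamma<1$ are a smooth function $\phi$ of its first three PWMs. By [11], this function is determined by

$$
\frac{3^\gamma-1}{2^\gamma-1}=\frac{3\beta_2-\beta_0}{2\beta_1-\beta_0},\qquad \sigma=\frac{\gamma(2\beta_1-\beta_0)}{\Gamma(1-\gamma)(2^\gamma-1)},\qquad \mu=\beta_0+\sigma\frac{1-\Gamma(1-\gamma)}\gamma .
$$

Let $(\hat\gamma,\hat a,\hat b)=\phi(\hat{\boldsymbol\beta}{}^{(\mathrm{rb})})$. Let $\mathbf C$ be the Jacobian of $\phi$ at $\boldsymbol\beta(G)$, and put $\boldsymbol\Sigma^{(\bullet)}=\mathbf C\boldsymbol\Omega^{(\bullet)}\mathbf C'$.

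For $T>1$, the $T$-block return level is $\mathrm{RL}_T(\gamma,\sigma,\mu)=\mu+\sigma(c_T^{-\gamma}-1)/\gamma$, where $c_T=-\log(1-1/T)$. Let $q_T$ be its gradient at $(\gamma,1,0)$.

**Corollary 3.4.** *Under the conditions of (3.4),*

$$
\sqrt m\Big(\hat\gamma-\gamma,\ \frac{\hat a-a_r}{a_r},\ \frac{\hat b-b_r}{a_r}\Big)'\rightsquigarrow\mathcal N_3(\mathbf{CB},\boldsymbol\Sigma^{(\kappa)}),
$$

$$
\sqrt m\ \frac{\mathrm{RL}_T(\hat\gamma,\hat a,\hat b)-\mathrm{RL}_T(\gamma,a_r,b_r)}{a_r}\rightsquigarrow\mathcal N(q_T'\mathbf{CB},\ q_T'\boldsymbol\Sigma^{(\kappa)}q_T).
$$

*For $2\le\kappa\le\infty$ we have $\boldsymbol\Sigma^{(\kappa)}<_L\boldsymbol\Sigma^{(\mathrm{sb})}$. In particular, every parameter and every return level has a strictly smaller asymptotic variance than with sliding blocks.*

The following asymptotic variances, obtained numerically from (3.3), show the size of the gain at $\gamma=0$.

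| Target | disjoint | sliding | $\kappa=2$ | $\kappa=4$ | $\kappa=\infty$ |
|---|---|---|---|---|---|
| mean $\beta_0$ | 1.64 | 1.55 | 1.50 | 1.44 | 1.39 |
| shape $\gamma$ | 0.56 | 0.51 | 0.48 | 0.46 | 0.44 |

In both rows, the step from sliding blocks to $\kappa=\infty$ is larger than the step from disjoint to sliding blocks.

## 4. A lower bound

The variance can always be reduced at the expense of bias, for example by shortening the blocks. A meaningful optimality statement must therefore fix the bias. We do so by requiring that an estimator remain correctly centered at $F_r$, or at $\boldsymbol\beta(F_r)$, under local perturbations of the tail. Such perturbations are a familiar tool for independent data; see Drees [9].

Assume Condition 2.1 and (3.2). Assume also that $m\to\infty$ and that $m\alpha(\ell_0)\to0$ for some positive integers $\ell_0=\ell_{0,n}=o(r)$. We consider two cases.

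- **(A)** The scheme is (S2), and the time series is otherwise arbitrary.
- **(B)** The scheme is (S1) or (S2), and $X_t=g(\max_{0\le j\le q}c_j\varepsilon_{t-j})$. Here the $\varepsilon_t$ are i.i.d. and positive with a continuous c.d.f., $1=c_0\ge c_j\ge0$, and $g$ is continuous and strictly increasing.

Case (B) includes i.i.d. sequences and every extremal index in $(0,1]$.

Let $\nu$ be the measure on $S_\gamma$ with $\nu((x,\infty))=-\log G(x)$. Let $\mathcal H$ be the linear span of the functions $\mathbf 1_{(x,\infty)}$, $x\in S_\gamma$, which is dense in $L^2(\nu)$. We consider two kinds of target $\vartheta$, each with a matrix $\mathbf V$:

- $\vartheta(H)=\boldsymbol\beta(H)$, with $\mathbf V=\boldsymbol\Omega^{(\infty)}$;
- $\vartheta(H)=(H(x_1),\dots,H(x_d))'$ for $x_1,\dots,x_d\in S_\gamma$, with $\mathbf V$ the covariance matrix of $(\mathbb C^{(\infty)}(G(x_i)))_{i\le d}$.

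**Theorem 4.1.** *In each of the cases (A) and (B), there are sequences $K\to\infty$ and $\ell$, and laws $P_{n,h}$ of the observations for $h\in\mathcal H$, with the following properties. Here $H_{n,h}$ denotes the c.d.f. of $Z_1$ under $P_{n,h}$.*

*(i) $P_{n,0}$ is the given law. For each $h$, Conditions 2.2, 2.3 and 3.1 hold under $P_{n,h}$, with the same $K,\ell,a_r,b_r,\gamma$. In case (A), the complete seasons remain i.i.d. In case (B), only the common law of the $\varepsilon_t$ changes.*

*(ii) Let $\hat\vartheta_n$ be any statistics such that, under $P_{n,h}$ and for every $h\in\mathcal H$,*

$$
\sqrt m\{\hat\vartheta_n-\vartheta(H_{n,h})\}\rightsquigarrow L,
$$

*where $L$ does not depend on $h$. Then $L=\mathcal N(0,\mathbf V)*L'$ for some probability measure $L'$.*

By (i) and Theorems 2.6 and 3.3, the rescaled recombined blocks estimators satisfy the hypothesis of (ii) with $L=\mathcal N(0,\mathbf V)$. The bound is therefore attained. Case (B) with $q=0$ shows that even knowing the data to be i.i.d. would not permit a better limit.

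## 5. Conclusion and discussion

Sliding blocks recover only part of the information lost by disjoint blocks. Recombination with a control variate recovers the rest and leaves the asymptotic bias unchanged. Some limitations and open questions remain.

(a) Unlike sliding blocks, the estimator depends on the integers $K$ and $\ell$. Remark 2.5 gives admissible choices. We have not studied data-driven choices or finite-sample performance.

(b) Theorem 4.1 does not concern estimators with a different bias, such as those in [2, 19]. In case (A), the perturbed seasons need not be stationary. Under (S1), the bound is proved only at the processes in (B). This excludes a better limit valid over the whole class, but not gains in particular submodels.

(c) The definition (2.2) also makes sense for componentwise maxima, and it could be combined with likelihood methods. Both extensions would need additional arguments.

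## 6. Proofs

We abbreviate $\alpha=\alpha_n(\ell)$, and $C$ denotes constants that do not depend on $n$ or $x$. Consecutive cells are separated by at least $\ell$ observations. Splitting off one cell at a time therefore gives

$$
\|H^\circ-\Pi\|_\infty\le(K-1)\alpha. \tag{6.1}
$$

Asymptotic equicontinuity refers to the semimetric $|G(x)-G(y)|$ on $[-\infty,\infty]$, all processes being zero at $\pm\infty$.

**Proof of Lemma 2.4.** Part (i) of Condition 2.2 is immediate. For part (ii), fix $x$ with $G(x)>0$. Put $u=a_rx+b_r$ and $f_t=\mathbb P(X_1\le u,\dots,X_t\le u)$, with $f_0=1$. By stationarity,

$$
f_t-f_{t+1}=\mathbb P(X_{-t}\le u,\dots,X_{-1}\le u,\ X_0>u),
$$

which is non-increasing in $t$. Hence $f_s-f_{s+\ell+1}\le(\ell+1)(1-f_s)/s$.

Next, $H_j(x)=f_s$ for all $j$, and $\Pi(x)\ge H(x)-K\alpha\to G(x)$ by (6.1). Thus $K(1-f_s)\le-\log\Pi(x)=O(1)$. If $Z_1^\circ\le x<Z_1$, then some cell without an exceedance of $u$ is followed by a gap with one. Consequently,

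$$
0\le H^\circ(x)-H(x)\le K(f_s-f_{s+\ell+1})=O(\ell/s)\to0 .
$$

By (6.1), $\Pi(x)\to G(x)$. Finally, $H_j=\Pi^{1/K}$, so that $|H_j(x)-G(x)^{1/K}|\le|\log\Pi(x)-\log G(x)|\to0$. ∎

**Proof of Theorem 2.6.** Condition 2.2 gives $H^\circ\to G$ on $\{G>0\}$, and hence everywhere by monotonicity. By (6.1), also $\Pi\to G$. Proposition 7.2 below therefore applies to the array $(Z_{i,j})$.

(a) We have $\mathbb E\hat H^{(\mathrm{rb})}-H=(\mathbb E\hat\Pi-\Pi)+(\Pi-H^\circ)$. The claim follows from (7.1) and (6.1).

(b) Put $\mathbb H_n^{(\mathrm{db})}=\sqrt m(\hat H^{(\mathrm{db})}-H)$ and $\mathbb H_n^\circ=\sqrt m(\hat H^\circ-H^\circ)$. Then

$$
\mathbb H_n=\sqrt m(\hat\Pi-\Pi)+(\mathbb H_n^{(\mathrm{db})}-\mathbb H_n^\circ)+\sqrt m(\Pi-H^\circ). \tag{6.2}
$$

The first term converges weakly to $\mathbb C^{(\kappa)}\circ G$ by Proposition 7.2. The last term tends to zero uniformly by (6.1).

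For the middle term, note that blocks of equal parity are separated by at least $r\ge\ell$ observations. Proposition 7.2 with $K=1$ thus applies to the odd-numbered and to the even-numbered terms of $(Z_i)$, and likewise of $(Z_i^\circ)$. It follows that $\mathbb H_n^{(\mathrm{db})}$ and $\mathbb H_n^\circ$ are asymptotically tight and equicontinuous, so pointwise convergence of their difference to zero suffices.

With $A_i=\{Z_i^\circ\le x<Z_i\}$, we have

$$
\mathbb H_n^\circ(x)-\mathbb H_n^{(\mathrm{db})}(x)=m^{-1/2}\sum_{i=1}^m\{\mathbf 1_{A_i}-\mathbb P(A_i)\}.
$$

Bound the covariances at lags $0$ and $1$ by $\mathbb P(A_1)$ and all others by $\alpha$. The variance is then at most $3\{H^\circ(x)-H(x)\}+m\alpha\to0$.

(c) We have $\Lambda^{(\bullet)}(t)=t+\sum_{d\ge2}\lambda_d^{(\bullet)}t^d/d!$, where

$$
\lambda_d^{(\infty)}=0,\qquad \lambda_d^{(\kappa)}=\kappa^{1-d},\qquad \lambda_d^{(\mathrm{sb})}=\frac2{d+1},\qquad \lambda_d^{(\mathrm{db})}=1 .
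$$

For $d,\kappa\ge2$ we have $d+1\le3\kappa^{d-2}$, and therefore

$$
0<\lambda_d^{(\kappa)}\le\frac3{2\kappa}\lambda_d^{(\mathrm{sb})}<\lambda_d^{(\mathrm{sb})}<1. \tag{6.3}
$$

Now $V^{(\bullet)}-V^{(\infty)}=\sum_{d\ge2}\lambda_d^{(\bullet)}V_d/d!$, where $V_d$ is the covariance matrix of the variables $u_i\mathbb B((-\log u_i)^d)$ and the $u_i$ are the given points. Each $V_d$ is positive definite, so (6.3) implies (2.3). ∎

**Proof of Lemma 3.2.** The bounds on $H$ follow from Markov's inequality. It remains to bound $\Pi(-x)=F_s(u)^K$, where $u=b_r-a_rx$ and $F_t$ is the c.d.f. of $\max(X_1,\dots,X_t)$.

By (2.1) and (3.2), there is $A\ge2$ that bounds $a_{\lfloor t/2\rfloor}/a_t$, $|b_{\lfloor t/2\rfloor}-b_t|/a_t$ and the $L^p$-norm of the variable in (3.2), for all large $t$. Let $r_j=\lfloor r/2^j\rfloor$, and let $J$ be the first index with $r_J\le s$. For large $n$ we have $s\ge r/(2K)$ and $r_J\ge s/2\to\infty$, and hence $2^J\le4K$.

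Iterating the bounds gives, for $0\le j\le J$,

$$
\big\|\{\max(X_1,\dots,X_{r_j})-b_r\}/a_r\big\|_p\le A^{j+1}+\sum_{i=1}^jA^i\le A^{j+2}.
$$

Thus $F_{r_j}(u)\le(A^{j+2}/x)^p$, which is at most $1/2$ if $x\ge A^{j+3}$. For such $x$, a union bound yields

$$
\tfrac12\le1-F_{r_j}(u)\le\lceil r_j/s\rceil\{1-F_s(u)\}\le2^{2-j}K\{1-F_s(u)\},
$$

so that $\Pi(-x)\le\exp(-2^{j-3})$.

If $A^{j+3}\le x<A^{j+4}$ for some $j<J$, it follows that $x^p\Pi(-x)\le A^{p(j+4)}\exp(-2^{j-3})$, which is bounded in $j$. If $x\ge A^{J+3}$, then $F_s(u)\le F_{r_J}(u)$ gives $x^p\Pi(-x)\le A^{p(J+2)}2^{1-K}$, which is bounded because $2^J\le4K$. The range $1\le x<A^3$ is trivial. ∎

**Proof of Theorem 3.3.** Put $Z_{\min}=\min_iZ_i$, $\tilde H=\hat H^{(\mathrm{rb})}\mathbf 1_{[Z_{\min},\infty)}$ and $\tilde{\mathbb H}_n=\sqrt m(\tilde H-H)$. By (3.1),

$$
\sqrt m\ \frac{\hat\beta_k^{(\mathrm{rb})}-\beta_k(F_r)}{a_r}=-\int w_{n,k}\tilde{\mathbb H}_n\,dx,\qquad w_{n,k}=\frac1{k+1}\sum_{l=0}^k\tilde H^lH^{k-l}. \tag{6.4}
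$$

*Uniform convergence.* The process $\tilde{\mathbb H}_n$ equals $\mathbb H_n$ on $[Z_{\min},\infty)$ and $\mathbb H_n^{(\mathrm{db})}$ elsewhere. Since $\|\hat H^{(\mathrm{db})}-G\|_\infty=o_{\mathbb P}(1)$, we have $G(Z_{\min})=o_{\mathbb P}(1)$. Equicontinuity of both processes at $-\infty$ then gives $\|\tilde{\mathbb H}_n-\mathbb H_n\|_\infty=o_{\mathbb P}(1)$. Hence $\tilde{\mathbb H}_n\rightsquigarrow\mathbb C^{(\kappa)}\circ G$ and $\|w_{n,k}-G^k\|_\infty=o_{\mathbb P}(1)$. Note also that $|w_{n,k}|\le1$.

*Tails.* By Condition 3.1, (6.1) and $H^\circ\ge H$, each of $H(1-H)$, $H^\circ(1-H^\circ)$ and $\Pi(1-\Pi)$ is at most $C|x|^{-p}+K\alpha$ for $|x|\ge1$. Apply (7.1) to the cell maxima and to the four subsamples used in the proof of Theorem 2.6(b). Together with (6.2), this yields

$$
\mathbb E|\tilde{\mathbb H}_n(x)|\le\mathbb E|\mathbb H_n(x)|+\mathbb E|\mathbb H_n^{(\mathrm{db})}(x)|\le C\big(|x|^{-p/2}+\sqrt{K\alpha}+\sqrt mK\alpha\big).
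$$

The last two terms are $o(m^{-1/2})$. Therefore, for $R\ge1$,

$$
\mathbb E\int_{R<|x|\le\sqrt m}|\tilde{\mathbb H}_n|\,dx\le CR^{1-p/2}+o(1).
$$

With probability at least $1-Cm^{1-p/2}$, all $Z_i$ lie in $[-\sqrt m,\sqrt m]$. On that event $\tilde H=\mathbf 1_{[0,\infty)}$ outside this interval, and so $\int_{|x|>\sqrt m}|\tilde{\mathbb H}_n|\,dx\le Cm^{1-p/2}$. For the limit process, $\mathbb E|\mathbb C^{(\kappa)}(G(x))|\le\{G(x)(1-G(x))\}^{1/2}\le C|x|^{-p/2}$.

*The limit.* Apply the continuous mapping theorem to the integrals over $[-R,R]$, and then let $R\to\infty$. This shows that (6.4) converges weakly, jointly in $k$, to

$$
-\int G^k(x)\,\mathbb C^{(\kappa)}(G(x))\,dx.
$$

This vector is centered Gaussian, and the substitution $t=-\log G(x)$ shows that its covariance is (3.3). Assertion (3.4) follows from (3.1).

*The ordering.* The entries of $\boldsymbol\Omega^{(\mathrm{db})}$ are at most $(\int\sqrt{G(1-G)}\,dx)^2$, which is finite for $\gamma<1/2$. By monotone convergence, $\boldsymbol\Omega^{(\bullet)}-\boldsymbol\Omega^{(\infty)}=\sum_{d\ge2}\lambda_d^{(\bullet)}\boldsymbol\Omega_d/d!$, where $\boldsymbol\Omega_d$ is given by (3.3) with $t^d$ in place of $\Lambda^{(\bullet)}(t)$. For $z\in\mathbb R^3\setminus\{0\}$,

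$$
z'\boldsymbol\Omega_dz=d\int_0^\infty v^{d-1}\Big(\int_v^\infty\sum_{k=0}^2z_ke^{-(k+1)t}t^{-\gamma-1}dt\Big)^2dv>0 .
$$

The inequalities now follow from (6.3).

*Identification with [7].* The matrices in [7] are $\operatorname{Cov}(f_k(Z),f_{k'}(Z))$ and $2\int_0^1\operatorname{Cov}(f_k(Z_{1\xi}),f_{k'}(Z_{2\xi}))\,d\xi$. There $f_k'=G^k$ and $Z\sim G$, and $(Z_{1\xi},Z_{2\xi})$ has c.d.f. $G(x)G(y)e^{(1-\xi)t}$ with $t=-\log G(x\vee y)$. Since $2\int_0^1(e^{(1-\xi)t}-1)\,d\xi=\Lambda^{(\mathrm{sb})}(t)$, Hoeffding's covariance identity turns these expressions into (3.3). ∎

**Proof of Corollary 3.4.** By (3.1), we have $(\hat\gamma,\hat a/a_r,(\hat b-b_r)/a_r)=\phi(\boldsymbol\beta(\tilde H))$, which is defined with probability tending to one. Both limits follow from (3.4) and the delta method. The matrix $\mathbf C$ is invertible because $\phi$ has a smooth inverse, and $q_T\ne0$. The strict inequalities therefore carry over. ∎

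**Proof of Theorem 4.1.** Norms and inner products refer to $L^2(\nu)$, and constants may depend on $h$. We use the convolution theorem [18, Theorem 3.11.2] in the following form. Suppose that, under $P_{n,0}$,

$$
\log\frac{dP_{n,h}}{dP_{n,0}}=\Delta_{n,h}-\tfrac12\|h\|^2+o_{\mathbb P}(1),\qquad \Delta_{n,h}\rightsquigarrow\mathcal N(0,\|h\|^2), \tag{6.5}
$$

with $\Delta_{n,h}$ linear in $h$. Suppose also that $\sqrt m\{\vartheta(H_{n,h})-\vartheta(H)\}\to(\langle h,\psi_i\rangle)_i$, with each $\psi_i$ in the closure of $\mathcal H$. Then (ii) holds with $\mathbf V=(\langle\psi_i,\psi_{i'}\rangle)_{i,i'}$.

*Step 1: reduction.* Let $W$ be the likelihood ratio of the variables generating the first block, and let expectations refer to $P_{n,0}$. In each case we shall verify (6.5), together with

$$
\mathbb E(W-1)^2=O(1/m),\qquad \mathbb EW^v=O(1)\quad\text{for every }v\ge1, \tag{6.6}
$$

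$$
\sqrt m\{H_{n,h}(x)-H(x)\}\to-G(x)\int_{(x,\infty)}h\,d\nu,\qquad x\in S_\gamma. \tag{6.7}
$$

By (6.6) and the Cauchy–Schwarz inequality, every event $A$ determined by the first block satisfies

$$
\sqrt m\,|P_{n,h}(A)-P_{n,0}(A)|\le C\{P_{n,0}(A)(1-P_{n,0}(A))\}^{1/2}. \tag{6.8}
$$

For the target $H(x)$, (6.7) gives $\psi=-G(x)\mathbf 1_{(x,\infty)}$. For $\beta_k(H)$, note that (6.8) dominates $\sqrt m|H_{n,h}-H|$ by $C\min(1,|x|^{-p/2})$ and shows that it tends to zero outside $S_\gamma$. Dominated convergence and Fubini's theorem then give $\psi_k(y)=\int_{-\infty}^yG^{k+1}(x)\,dx$. Since $\nu((x\vee y,\infty))=-\log G(x\vee y)$, the Gram matrix equals $\mathbf V$ for both kinds of target. This proves (ii).

For the choices of $K$ and $\ell$ below, Lemmas 2.4 and 3.2 apply under $P_{n,0}$. The limit relations in Condition 2.2 carry over to $P_{n,h}$ by (6.8). The tail bounds on $H$ carry over by (6.6) and Hölder's inequality, with a slightly smaller $p>2$. For (i), it thus remains to check Condition 2.3 and the bound on $\Pi$.

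*Step 2: case (A).* Choose $K_0\to\infty$ such that $K_0\ell_0=o(r)$, $mK_0\alpha(\ell_0)\to0$ and $K_0\le m^{1/8}$. Call the cells and gaps defined by $(K_0,\ell_0)$ *fine*. Let $Y_1,\dots,Y_{K_0}$ be the rescaled maxima over the fine cells of a season, and put

$$
S=\sum_{j=1}^{K_0}\{h(Y_j)-\mathbb Eh(Y_j)\},\qquad W=\frac{e^{S/\sqrt m}}{\mathbb Ee^{S/\sqrt m}} .
$$

Under $P_{n,h}$, let the seasons be independent, with density $W$ for each complete season and an unchanged law for the incomplete one. Since $|S|\le CK_0$, we have, with non-random error bounds,

$$
W=1+\frac S{\sqrt m}+O\Big(\frac{K_0^2}m\Big),\qquad m\log\mathbb Ee^{S/\sqrt m}=\tfrac12\mathbb ES^2+O\Big(\frac{K_0^3}{\sqrt m}\Big). \tag{6.9}
$$

Fix $x\in S_\gamma$. Lemma 2.4 and (6.1), applied to the fine cells, give

$$
\max_j\mathbb P(Y_j>x)\to0,\qquad \sum_j\mathbb P(Y_j>x)\to\nu((x,\infty)),\qquad \mathbb P(\max_jY_j\le x<Z_1)\to0 .
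$$

Replace the $Y_j$ by the independent variables from Lemma 7.1. As $h$ is a step function, this changes $S$ or $\mathbf 1(\max_jY_j\le x)$ only with probability $O(K_0\alpha(\ell_0))=o(1/m)$. Consequently,

$$
\mathbb ES^2=\sum_j\operatorname{Var}h(Y_j)+o(1)\to\|h\|^2.
$$

Using also the Cauchy–Schwarz inequality to replace $Z_1$ by $\max_jY_j$, we get

$$
\mathbb E[S\mathbf 1(Z_1\le x)]=-\sum_j\operatorname{Cov}\{h(Y_j),\mathbf 1(Y_j>x)\}\prod_{l\ne j}\mathbb P(Y_l\le x)+o(1)\to-G(x)\int_{(x,\infty)}h\,d\nu .
$$

Together with (6.9), this proves (6.6) and (6.7). It also proves (6.5), by Lindeberg's theorem for the $m$ independent copies of $S$.

Now take $\ell=2\lceil r/K_0\rceil$ and $K=\lfloor\sqrt{K_0}\rfloor$, so that $K\ell=o(r)$. Let $A$ and $B$ be events determined by the observations of one season before and after a stretch of $\ell$ indices. That stretch contains a complete fine gap. Hence $W=W'W''$, where the two factors depend on the observations before and after this gap, and both lie in $[1/2,2]$ for large $n$.

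The inequality $|\operatorname{Cov}(U,U')|\le4\|U\|_\infty\|U'\|_\infty\,\alpha(\sigma(U),\sigma(U'))$ gives

$$
P_{n,h}(A\cap B)=\mathbb E[W'\mathbf 1_A]\,\mathbb E[W''\mathbf 1_B]+O(\alpha(\ell_0)).
$$

Apply this also with $A$, $B$ or both replaced by the whole space. It follows that $P_{n,h}(A\cap B)-P_{n,h}(A)P_{n,h}(B)=O(\alpha(\ell_0))$, uniformly in $A$, $B$ and the stretch. Since the seasons are independent, Condition 2.3 holds under $P_{n,h}$.

Finally, the perturbation multiplies $\Pi$ by at most $(\sup W)^K=\exp\{O(KK_0/\sqrt m)\}=O(1)$.

*Step 3: case (B).* Take $\ell=q\vee1$ and $K=\lfloor\sqrt r\rfloor$. Put $Y_t=\{g(\varepsilon_t)-b_r\}/a_r$, with c.d.f. $\Phi$. For $x\in S_\gamma$, there are $x_t\in[x,\infty]$, depending on $n$, such that

$$
\{Z_1\le x\}=\bigcap_{t=1}^r\{Y_t\le x\}\cap\bigcap_{t=1-q}^0\{Y_t\le x_t\}. \tag{6.10}
$$

Thus $\Phi^{r+q}\le H\le\Phi^r$, which implies $r\{1-\Phi(x)\}\to\nu((x,\infty))$. With $\bar h=h-\mathbb Eh(Y_1)$, we obtain $r\,\mathbb E\bar h(Y_1)^2\to\|h\|^2$.

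For large $n$, let the $\varepsilon_t$ be i.i.d. under $P_{n,h}$, with density $1+\bar h(Y_t)/\sqrt m$ relative to their original law. The observations are functions of $mr(1+o(1))$ innovations, and it suffices to prove (ii) in the larger experiment in which these are observed. In that experiment, (6.5) holds with $\Delta_{n,h}=m^{-1/2}\sum_t\bar h(Y_t)$. This follows from a Taylor expansion of the logarithm and Lindeberg's theorem, because $\bar h$ is bounded and $m^{-1}\sum_t\bar h(Y_t)^2\to\|h\|^2$ in $L^2$.

Here $W=\prod_{t=1-q}^r\{1+\bar h(Y_t)/\sqrt m\}$, and

$$
\mathbb EW^v\le\{1+C_v\mathbb E\bar h(Y_1)^2/m\}^{r+q}=1+O(1/m).
$$

Since $\mathbb EW=1$, this proves (6.6).

The perturbed c.d.f. of $Y_t$ is $\Phi(y)-m^{-1/2}\mathbb E[\bar h(Y_1)\mathbf 1(Y_1>y)]$. The expectation is $O(1/r)$ uniformly in $y$, and $r$ times its value at $x$ tends to $\int_{(x,\infty)}h\,d\nu$. Taking logarithms of the probability of (6.10) yields (6.7).

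Finally, $\alpha_n(\ell)=0$ under every $P_{n,h}$, so Condition 2.3 holds and $\Pi=H^\circ$. The bound on $\Pi$ therefore carries over by Hölder's inequality, as for $H$. ∎

## 7. Auxiliary results

The first lemma is the conditional quantile coupling known from the theory of strongly mixing sequences; see Rio [14, Chapter 5]. We need a form that treats each level $x$ separately.

**Lemma 7.1.** *Let $Y_1,\dots,Y_N$ be real random variables with $\alpha(\sigma(Y_1,\dots,Y_{i-1}),\sigma(Y_i))\le\alpha$ for all $i$. On an extended probability space there are independent $Y_1^*,\dots,Y_N^*$ such that $Y_i^*$ has the law of $Y_i$ and*

$$
\mathbb E|\mathbf 1(Y_i\le x)-\mathbf 1(Y_i^*\le x)|\le2\alpha\qquad\text{for all }i\text{ and }x.
$$

**Proof.** Let $Q_i$ be the c.d.f. of $Y_i$, and let $\tilde Q_i$ be its conditional c.d.f. given $Y_1,\dots,Y_{i-1}$. Take i.i.d. uniform variables $\xi_i$, independent of the $Y_i$, and put

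$$
U_i=(1-\xi_i)\tilde Q_i(Y_i-)+\xi_i\tilde Q_i(Y_i).
$$

This is the distributional transform [16], applied conditionally. Hence $U_i$ is uniform and independent of $(Y_l,\xi_l)_{l<i}$, and $Y_i=\tilde Q_i^{\leftarrow}(U_i)$ almost surely, where $\leftarrow$ denotes the generalized inverse.

The variables $Y_i^*=Q_i^\leftarrow(U_i)$ are therefore independent and have the required laws. With $A=\{\tilde Q_i(x)>Q_i(x)\}$, the expectation in the lemma equals

$$
\mathbb E|\tilde Q_i(x)-Q_i(x)|=2\{\mathbb P(A\cap\{Y_i\le x\})-\mathbb P(A)Q_i(x)\}\le2\alpha. \qquad ∎
$$

The next result is the main ingredient of Theorem 2.6. Its proof combines Hoeffding's decomposition with the principle that martingales with a continuous limit are tight; see Aldous [1] for the latter.

**Proposition 7.2.** *Let $(Y_{i,j})_{i\le m,j\le K}$ be random variables such that $Y_{i,j}$ has a continuous c.d.f. $H_j$. Suppose that, in lexicographic order, each variable has mixing coefficient at most $\alpha$ with the collection of its predecessors. Let $\hat H_j$ be the empirical c.d.f. of $(Y_{i,j})_{i\le m}$, and put $\hat\Pi=\prod_j\hat H_j$ and $\Pi=\prod_jH_j$. Then, at every $x$,*

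$$
|\mathbb E\hat\Pi-\Pi|\le2K\alpha,\qquad \mathbb E|\hat\Pi-\Pi|\le\{\Pi(1-\Pi)/m\}^{1/2}+2K\alpha. \tag{7.1}
$$

*Suppose further that, along a sequence of such arrays, $m\to\infty$, $K\to\kappa$, $mK\alpha\to0$, $\Pi\to G$ pointwise, and $\max_j|H_j(x)-G(x)^{1/K}|\to0$ whenever $G(x)>0$. Then*

$$
\mathbb Y_n:=\sqrt m(\hat\Pi-\Pi)\rightsquigarrow\mathbb C^{(\kappa)}\circ G\quad\text{in }\ell^\infty(\mathbb R).
$$

**Proof.** Since $G$ is continuous, the convergence $\Pi\to G$ is uniform. In Steps 1 and 2 we assume that all $Y_{i,j}$ are independent.

*Step 1: moments and finite-dimensional distributions.* At a fixed $x$, expand

$$
\hat\Pi-\Pi=\sum_{\varnothing\ne I\subset\{1,\dots,K\}}\ \prod_{j\in I}(\hat H_j-H_j)\prod_{j\notin I}H_j .
$$

The summands are centered and orthogonal. Their second moments are $m^{-|I|}v_I$, where

$$
v_I=\prod_{j\in I}H_j(1-H_j)\prod_{j\notin I}H_j^2,\qquad \sum_{I\ne\varnothing}v_I=\Pi-\Pi^2 .
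$$

Hence

$$
\mathbb E\hat\Pi=\Pi,\qquad \mathbb E\mathbb Y_n^2\le\Pi(1-\Pi), \tag{7.2}
$$

and the terms with $|I|\ge2$ contribute at most $1/m$ to $\mathbb E\mathbb Y_n^2$. In particular, $\mathbb Y_n(x)\to0$ in $L^2$ if $G(x)=0$.

The remaining part of $\mathbb Y_n(x)$ is a sum of $mK$ independent centered variables, each bounded by $m^{-1/2}$. For $x\le y$ with $G(x)>0$, its covariance is

$$
\Pi(x)\Pi(y)\sum_{j=1}^K\Big(\frac1{H_j(y)}-1\Big)\to G(x)G(y)\Lambda^{(\kappa)}(-\log G(y)).
$$

For $\kappa<\infty$, the limit follows from $H_j\to G^{1/\kappa}$. For $\kappa=\infty$, it follows from $\max_j\{1-H_j(y)\}\to0$ and $\sum_j\log H_j(y)\to\log G(y)$. Lindeberg's theorem now gives convergence of the finite-dimensional distributions.

*Step 2: tightness.* Let $\mathcal F_y=\sigma(Y_{i,j}\vee y:i\le m,\ j\le K)$. For $x\le y$ with $\Pi(x)>0$,

$$
\mathbb E[\mathbf 1(Y_{i,j}\le x)\mid\mathcal F_y]=\mathbf 1(Y_{i,j}\le y)\,H_j(x)/H_j(y).
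$$

By independence over $j$, the process $\mathbb M_n=\mathbb Y_n/\Pi$ is thus a martingale on $\{\Pi>0\}$ as $x$ decreases, with $\mathbb M_n(\infty)=0$.

By (7.2) and Doob's inequality, the supremum of $\mathbb Y_n^2$ over $\{2^{-l-1}<\Pi\le2^{-l}\}$ has expectation at most $4^{-l}\cdot4\cdot2^{l+1}=2^{3-l}$. Since $\mathbb Y_n$ vanishes almost surely on $\{\Pi=0\}$, summation gives

$$
\mathbb E\sup\{\mathbb Y_n(x)^2:\Pi(x)\le2^{-L}\}\le2^{4-L},\qquad L\in\mathbb N. \tag{7.3}
$$

Next fix $x_0\in S_\gamma$, and put $\tau=\Lambda^{(\kappa)}(-\log G)$. Choose $x_0<\dots<x_N=\infty$ with $\tau(x_l)-\tau(x_{l+1})=\tau(x_0)/N$. By Step 1, the increment $D_l=\mathbb M_n(x_l)-\mathbb M_n(x_{l+1})$ is bounded in $L^2$ and converges weakly to $D\sim\mathcal N(0,\tau(x_0)/N)$. The maximal inequality for submartingales gives, for $\epsilon>0$,

$$
\mathbb P\Big(\sup_{x_l\le x\le x_{l+1}}|\mathbb M_n(x)-\mathbb M_n(x_{l+1})|>2\epsilon\Big)\le\frac{\mathbb E(|D_l|-\epsilon)_+}{\epsilon}\to\frac{\mathbb E(|D|-\epsilon)_+}{\epsilon}\le\frac{3\tau(x_0)^2}{\epsilon^4N^2}.
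$$

The sum of these limits over $l$ tends to zero as $N\to\infty$. By the finite partition criterion [18, Theorem 1.5.6], $\mathbb M_n$ is asymptotically tight in $\ell^\infty([x_0,\infty))$, and so is $\mathbb Y_n=\Pi\mathbb M_n$. By (7.3), tightness extends to $\ell^\infty(\mathbb R)$.

This proves weak convergence in the independent case. As $\mathbb C^{(\kappa)}$ is continuous on $[0,1]$, the process $\mathbb Y_n$ is also asymptotically equicontinuous.

*Step 3: removing independence.* Apply Lemma 7.1 in lexicographic order, and mark quantities computed from the $Y^*_{i,j}$ by a star. For every $x$,

$$
\mathbb E|\hat\Pi(x)-\hat\Pi^*(x)|\le\sum_{j=1}^K\mathbb E|\hat H_j(x)-\hat H_j^*(x)|\le2K\alpha. \tag{7.4}
$$

Together with (7.2), this proves (7.1).

Because $mK\alpha\to0$, there are integers $N=N_n$ with $\sqrt m/N\to0$ and $N\sqrt mK\alpha\to0$. Choose $-\infty=y_0<\dots<y_N=\infty$ with $\Pi(y_l)=l/N$. Monotonicity of $\hat\Pi$ and $\Pi$ implies that, for $y_l\le x\le y_{l+1}$,

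$$
\mathbb Y_n(y_l)-\sqrt m/N\le\mathbb Y_n(x)\le\mathbb Y_n(y_{l+1})+\sqrt m/N .
$$

Consequently,

$$
\|\mathbb Y_n-\mathbb Y_n^*\|_\infty\le\max_l|\mathbb Y_n(y_l)-\mathbb Y_n^*(y_l)|+\frac{\sqrt m}N+\sup_{|\Pi(x)-\Pi(y)|\le1/N}|\mathbb Y_n^*(x)-\mathbb Y_n^*(y)| .
$$

By (7.4), the first term has expectation at most $2N\sqrt mK\alpha\to0$. The last term is $o_{\mathbb P}(1)$ by Step 2 and $\|\Pi-G\|_\infty\to0$. Hence $\mathbb Y_n$ has the same limit as $\mathbb Y_n^*$. ∎
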